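# Spectral convergence in geometric quantization for arbitrary torus actions, with the sharp rate in the toric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori and Yamashita proved that the $\bar\partial$-Laplacians of a toric manifold converge spectrally when the Kähler polarization degenerates to the real one. We extend this to every Hamiltonian torus action on a prequantized compact Kähler manifold, including at singular values of the moment map. The limit combines the $\bar\partial$-Laplacians of the symplectic quotients with Gaussian Laplacians on cones, weighted by Duistermaat–Heckman densities. In the toric case we prove norm-resolvent convergence with error of exact order $\min\{1,\sqrt{ks}\}$, uniformly in the level $k$ and the degeneration parameter $s$, and we compute the first correction.

## 1. Introduction

### 1.1 Setting

Let $(X,\omega,J)$ be a compact connected Kähler manifold of complex dimension $n$, with metric $g=\omega(\cdot,J\cdot)$. Let $T=\mathbb R^r/2\pi\mathbb Z^r$, $r\ge1$, act effectively by holomorphic isometries, with generating fields $K_\eta$ and moment map $\mu$, so that $d\mu^\eta=\omega(\cdot,K_\eta)$.

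Let $(L,\nabla)$ be a Hermitian line bundle of curvature $-i\omega$ to which the action lifts, with generators $\nabla_{K_\eta}+i\mu^\eta$. Then $P=\mu(X)$ is an $r$-dimensional lattice polytope. Put $B_k=P\cap k^{-1}\mathbb Z^r$. For $b\in k^{-1}\mathbb Z^r$, a section $\sigma$ of $L^k$ has *weight* $kb$ if
$$\nabla_{K_\eta}\sigma=-ik\langle\mu-b,\eta\rangle\sigma\quad\text{for all }\eta. \tag{1.1}$$

Fix $\psi\in C^\infty(P)$ whose Hessian $A_x$ is positive definite at every $x\in P$. Let $\Psi_s(x)$ be the image of $x$ under the time-$s^{-1}$ flow of $\operatorname{grad}\mu^\eta$, where $\eta=d\psi(\mu(x))$. The complex structures $J_s=\Psi_s^*J$ are $\omega$-compatible, and they converge to a mixed polarization as $s\to0$ [LW1]. For $r=n$ they are obtained by adding $s^{-1}\psi$ to the symplectic potential, which is the family of [BFMN, HY2].

Let $\Box_s=\bar\partial_{J_s}^*\bar\partial_{J_s}$ act on $L^2(X,L^k)$. This Hilbert space is independent of $s$. For a quadratic form $A$ we write $A[v]=A(v,\bar v)$.

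### 1.2 Known results

Hattori and Yamashita [HY2] treat $r=n$ and fixed $k$. They show that $\Box_s$ converges compactly, in the sense of Kuwae–Shioya [KS], to a sum over $B_k$ of Gaussian Laplacians on cones. They give no rate. Spectral convergence is also known for nonsingular Lagrangian fibrations [HY1] and for K3 surfaces [H].

For mixed polarizations, the results I know concern polarized sections only. Leung and Wang [LW2] extend [BFMN] by proving distributional convergence of holomorphic sections whose weight is a *regular* value of $\mu$. Subtori of toric manifolds are treated in [W, MNPW, WY].

### 1.3 Arbitrary torus actions

Let $b\in B_k$ lie in the relative interior of the face $F$ of $P$, where $F=P$ is allowed. Let $T_F$ be the subtorus whose Lie algebra $\mathfrak t_F$ is the annihilator of $F-b$. Then $Y=\mu^{-1}(F)$ is a connected component of the fixed set of $T_F$. Let $\alpha_1,\dots,\alpha_d\in\mathfrak t_F^*$ be the weights of its normal bundle. We attach two operators to $b$.

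**The cone operator.** Let $C_b=\mathbb R_{\ge0}(P-b)$. On $C_b$ define the Duistermaat–Heckman density
$$\rho_b(\xi)=\operatorname{vol}_{d-\dim T_F}\Big\{a\in\mathbb R^d_{\ge0}:\ \sum a_j\alpha_j=\xi|_{\mathfrak t_F}\Big\},$$
with $\rho_b=1$ if $F=P$. Let $\Delta_b$ be the operator on $L^2(C_b,e^{-kA_b[\xi]}\rho_b\,d\xi)$ given by the closure of the form
$$\int_{C_b}A_b^{-1}[d\phi]\,e^{-kA_b[\xi]}\rho_b\,d\xi,\qquad \phi\in C_c^\infty(\mathbb R^r).$$
This is the Neumann realization.

**The reduced operator.** Let $Z\subset\mu^{-1}(b)$ be the set of points whose stabilizer has Lie algebra exactly $\mathfrak t_F$. Then $X_b^\circ=Z/T$ is a Kähler orbifold, in general incomplete, of dimension $n_b=n-d-\dim F$. The sections of $L^k|_Z$ of weight $kb$ are the sections of a holomorphic line orbibundle $L_b^k$ on $X_b^\circ$ (cf. [GS2]). Let $\Box_b^{\rm red}$ be the Friedrichs extension of $\bar\partial^*\bar\partial$ from compactly supported sections. A finite generic stabilizer in $T/T_F$ may force all such sections to vanish, and then the $b$-summand below is zero.

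**Theorem A.** *For every $k\ge1$, as $s\to0$,*
$$\big(L^2(X,L^k),\Box_s\big)\longrightarrow\bigoplus_{b\in B_k}\Big(L^2(X_b^\circ,L_b^k)\otimes L^2(C_b,e^{-kA_b[\xi]}\rho_b\,d\xi),\ \ \Box_b^{\rm red}\otimes1+\tfrac12\,1\otimes\Delta_b\Big)$$
*compactly in the sense of Kuwae–Shioya. The subspace of weight $kb$ converges to the $b$-summand. In particular the limit has compact resolvent, and for each $j$ the $j$-th eigenvalue of $\Box_s$ converges to that of the limit.*

For $r=n$, each $X_b^\circ$ is a point and $\rho_b=1$, and we recover the main theorem of [HY2]. For $r<n$ new limits occur.

- If $b$ is interior to $P$, its summand has spectrum $\operatorname{spec}\Box_b^{\rm red}+k\mathbb Z_{\ge0}$, even if $b$ is a singular value.
- At an endpoint of $P$ for a circle action, $\rho_b\propto|\xi|^{d-1}$ and $\Delta_b$ is a Laguerre operator.
- At a vertex for the flag manifold of $SU(3)$, the weights are $\alpha,\beta,\alpha+\beta$, and $\rho_b(x\alpha+y\beta)\propto\min(x,y)$.

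**Theorem B.** *For every $b\in B_k$, the dimension of $\ker\Box_b^{\rm red}$ equals that of the weight space $H^0(X,L^k)_{kb}$. Consequently the first positive eigenvalue of $\Box_s$ has a positive limit. Moreover, the orthogonal projections onto $H^0(X_{J_s},L^k)$ converge compactly to the projection onto $\bigoplus_b\ker\Box_b^{\rm red}\otimes\mathbb C1$.*

### 1.4 The sharp rate for toric manifolds

Let $r=n$ and write $P=\{\ell_i\ge0\}$, where $\nu_i=d\ell_i$ are the primitive inward normals. Put
$$\varepsilon=\sqrt{ks}.$$
For $b\in k^{-1}\mathbb Z^n$, let $H_{s,b}$ be the restriction of $n+2k^{-1}\Box_s$ to sections of weight $kb$. In action–angle coordinates these sections are $f(x)e^{ikb\cdot\theta}$.

For $b\in B_k$, substitute $\xi=\sqrt{k/s}\,A_b^{1/2}(x-b)$, normalize, and extend by zero. This embeds the weight space isometrically in $L^2(\mathcal C_b,d\xi)$, where $\mathcal C_b=A_b^{1/2}C_b$. We extend $H_{s,b}^{-1}$ by zero on the orthogonal complement.

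Let $H_b=-\sum\partial_{\xi_j}^2+|\xi|^2$ on $\mathcal C_b$, with Neumann condition. It is unitarily equivalent to $n+k^{-1}\Delta_b$. The total resolvent error is
$$\operatorname{Err}(k,s)=\max\Big\{\max_{b\in B_k}\|H_{s,b}^{-1}-H_b^{-1}\|,\ \sup_{b\notin P}\|H_{s,b}^{-1}\|\Big\}.$$
Let $\tilde\nu_i=A_b^{-1/2}\nu_i$, and let $\Theta_b$ be the third derivative at $0$ of $\xi\mapsto\psi(b+A_b^{-1/2}\xi)$. Define
$$M_1(\xi)=\frac1k\Theta_b(\xi,\cdot,\cdot)+\frac12\sum_{\ell_i(b)=0}\frac{\tilde\nu_i\otimes\tilde\nu_i}{\tilde\nu_i\cdot\xi},\qquad Q_1(f)=\int_{\mathcal C_b}\big(M_1[\xi]\,|f|^2-M_1[df]\big)\,d\xi .$$
Lemma 6.1 shows that $Q_1$ is finite on the domain of $H_b$.

**Theorem C.** *There is a constant $C$, independent of $k$, $s$ and $b$, such that the following hold.*

1. *If $\varepsilon\le1$, $b\in B_k$ and $\phi\in L^2(\mathcal C_b)$, then*
$$\big|\langle(H_{s,b}^{-1}-H_b^{-1})\phi,\phi\rangle+\varepsilon\,Q_1(H_b^{-1}\phi)\big|\le C\varepsilon^2\|\phi\|^2 .$$
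2. *For all $k\ge1$ and $s>0$,*
$$C^{-1}\min\{1,\sqrt{ks}\}\le\operatorname{Err}(k,s)\le C\min\{1,\sqrt{ks}\}.$$
3. *Let $\Lambda$ be an eigenvalue of $H_b$, and let $\beta_1,\dots,\beta_m$ be the eigenvalues of $Q_1$ on its eigenspace. As $\varepsilon\to0$, the eigenvalues of $H_{s,b}$ near $\Lambda$ are $\Lambda+\varepsilon\beta_j+O_{b,\Lambda}(\varepsilon^2)$.*
4. *If $b$ is interior, all $\beta_j$ vanish. If $b\in\partial P$, some $\beta_j$ is nonzero for $\Lambda=n+4$ or for $\Lambda=n+8$.*

Thus the convergence in [HY2] has rate exactly $\sqrt s$, for every polytope and every choice of potentials. If $k$ varies too, the error tends to zero if and only if $ks\to0$.

### 1.5 Method

We use no curvature bounds. Localization near $\mu^{-1}(b)$ by a confining potential is the idea of [HY1, HY2]. The additional difficulty is to exclude concentration at the singularities of $\mu^{-1}(b)$. We do this with a Hardy inequality, uniform in $s$, built from a single holomorphic section. Deriving Hardy inequalities from supersolutions is classical, as is the use of logarithmic cutoffs near subvarieties (see e.g. [LT]).

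## 2. Preliminaries

### 2.1 The metrics

The fields $\operatorname{grad}\mu^\eta=-JK_\eta$ commute and have holomorphic flows. Differentiating $\Psi_s$ therefore gives $J_s=\mathsf B_s^{-1}J\mathsf B_s$, where
$$\mathsf B_sv=v+s^{-1}\sum_{i,j}(A_\mu)_{ij}\,d\mu_i(v)\operatorname{grad}\mu_j .$$
On the dense open set where the action is locally free, put
$$G=\big(g(K_i,K_j)\big)^{-1},\qquad V_i=\sum_jG_{ij}\operatorname{grad}\mu_j,\qquad G_s=G+s^{-1}A_\mu .$$
Then $d\mu_j(V_i)=\delta_{ij}$. Call a vector *horizontal* if it is orthogonal to all $V_i$ and $K_i$. The map $\mathsf B_s$ fixes horizontal vectors and the $K_i$. So $J_s=J$ on horizontal vectors, and $J_sV_i=\sum_j(G_s)_{ij}K_j$. In the frames $V_i$ and $K_i$,
$$g_s:=\omega(\cdot,J_s\cdot)=g|_{\rm hor}\oplus G_s\oplus G_s^{-1}. \tag{2.1}$$

Introduce the smooth metric $\hat g_s=g+s^{-1}A_\mu[d\mu]$. By (2.1) and continuity, on all of $X$,
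$$g_s^{-1}=\hat g_s^{-1}+s^{-1}\sum(A_\mu)_{ij}K_i\otimes K_j .$$
All integrals over $X$ use the measure $\omega^n/n!$. By the Bochner–Kodaira formula,
$$q_s(\sigma):=\int_X|\nabla\sigma|_{g_s}^2=2\|\bar\partial_{J_s}\sigma\|^2+kn\|\sigma\|^2 . \tag{2.2}$$
If $\sigma$ has weight $kb$, then (1.1) gives
$$q_s(\sigma)=\int_X|\nabla\sigma|^2_{\hat g_s}+\frac{k^2}{s}A_\mu[\mu-b]\,|\sigma|^2 . \tag{2.3}$$

Such a section is $J_s$-holomorphic if and only if it satisfies the horizontal Cauchy–Riemann equations, which do not involve $s$, and
$$\nabla_{V_i}\sigma=-k\big(G_s(\mu-b)\big)_i\,\sigma . \tag{2.4}$$
For $b\in P$ put $D_b(x)=\psi(b)-\psi(x)+\langle d\psi(x),x-b\rangle$. Then $dD_b=A_x(x-b)$, and $D_b(x)\asymp|x-b|^2$ on $P$. From (2.4) we recover a fact from [BFMN, LW2]:
$$\sigma\text{ is }J\text{-holomorphic}\iff e^{-kD_b(\mu)/s}\sigma\text{ is }J_s\text{-holomorphic}. \tag{2.5}$$

### 2.2 Faces

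By [At, GS1], each $\mu^\eta$ is a Morse–Bott function with connected level sets, and its local minima are global.

The vectors $\eta_0$ whose minimum on $P$ is attained exactly on $F$ form a nonempty open cone in $\mathfrak t_F$. Hence $Y$ is a connected complex submanifold fixed by $T_F$. Let $\mathcal N$ be its normal bundle. In suitable unitary coordinates on any fibre,
$$\operatorname{Hess}\mu^\eta[w]=\sum_j\langle\alpha_j,\eta\rangle|w_j|^2\qquad(\eta\in\mathfrak t_F).$$
This fixes our sign convention for the weights.

We have $\langle\alpha_j,\eta_0\rangle>0$ for all $j$. The $\alpha_j$ span $\mathfrak t_F^*$ because the action is effective. Since local minima are global,
$$C_b=\Big\{\xi:\ \xi|_{\mathfrak t_F}\in\sum\mathbb R_{\ge0}\alpha_j\Big\}.$$

By its definition, $\rho_b$ is locally bounded and positive on $\operatorname{int}C_b$. Translating the polytope in that definition shows
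$$\rho_b(\xi)\le\rho_b(\xi+e)\qquad(\xi,e\in C_b). \tag{2.6}$$
The measure $\rho_b\,d\xi$ is homogeneous of degree $\kappa:=d+\dim F=n-n_b$.

## 3. A uniform Hardy inequality

In Sections 3–5 we fix $k$ and $b\in B_k$. Constants do not depend on $s$.

**Lemma 3.1.** *For some $N\geq1$ there is a nonzero $J$-holomorphic section $S$ of $L^N$, of weight $Nb$, such that*
$$\emptyset\ne\{S\ne0\}\cap\mu^{-1}(b)\subset Z .$$

*Proof.* Choose $N_0$ such that $L^{N_0}$ is globally generated. Each vertex $v_i$ of $F$ is the image of a fixed point, and some weight vector $S_i\in H^0(X,L^{N_0})$ is nonzero at that point. By (1.1) its weight is $N_0v_i$.

Since $b$ is a rational point in the relative interior of $F$, we can write $b=\sum a_iv_i/\sum a_i$ with all $a_i$ positive integers. Put $S=\prod S_i^{a_i}$ and $N=N_0\sum a_i$.

Suppose $S(x)\neq0$ and $K_\eta(x)=0$. Then (1.1) gives $\langle\mu(x)-v_i,\eta\rangle=0$ for all $i$, so $\eta\in\mathfrak t_F$. This proves the inclusion. Finally, the derivative of $\log|S|$ along $\operatorname{grad}\mu^\eta$ is $-N\langle\mu-b,\eta\rangle$. So $\mu=b$ at a maximum point of $|S|$. ∎

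Normalize $S$ so that $u:=-\log|S|\ge1$. On $\{S\ne0\}$ put
$$u_s=u+Ns^{-1}D_b(\mu),\qquad W_s=|du_s|_{g_s}^2/u_s^2 .$$

**Proposition 3.2.** *Every $H^1$ section $\sigma$ of $L^k$ of weight $kb$ satisfies*
$$\int_X(W_s+u_s)|\sigma|^2\le C\,q_s(\sigma).$$

*Proof.* By (2.5), $e^{-u_s}$ is the norm of a $J_s$-holomorphic section of $L^N$. Taking the trace of the curvature gives $\operatorname{div}\operatorname{grad}u_s=nN$ on $\{S\neq0\}$, with respect to $g_s$.

For $R>1$, the field $(u_s^{-1}-R^{-1})_+\operatorname{grad}u_s$ is Lipschitz and vanishes near $\{S=0\}$. Its divergence is at most $nN-W_s1_{\{u_s<R\}}$. Integrating against $f^2$, for real $f\in H^1(X)$, gives
$$\int_{u_s<R}W_sf^2\le nN\|f\|^2+2\int_{u_s<R}W_s^{1/2}|f|\,|df|_{g_s}.$$
Apply Cauchy–Schwarz and let $R\to\infty$:
$$\int_XW_sf^2\le2nN\|f\|^2+4\int_X|df|_{g_s}^2 . \tag{3.1}$$
Take $f=|\sigma|$. Kato's inequality and (2.2) give $\int W_s|\sigma|^2\le Cq_s(\sigma)$.

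By (2.3), it remains to prove the pointwise bound
$$u_s\le C\big(1+W_s+s^{-1}|\mu-b|^2\big). \tag{3.2}$$
The functions $u_s$ and $u$ are $T$-invariant and have the same horizontal derivatives. So (2.1) and (2.4) give
$$|du_s|_{g_s}^2=|d^{\rm hor}u|^2+N^2G_s[\mu-b]\ \ge\ |d^{\rm hor}u|^2+N^2G[\mu-b]=|du|_g^2 .$$

Near a zero of $S$, write $|S|=|h|e^{-\varphi}$ with $h$ holomorphic and $\varphi$ smooth. The Łojasiewicz gradient inequality [Ło], applied to the real-analytic function $|h|^2$, gives $|d\log|h||\ge c|h|^{-\delta}$ nearby, for some $c,\delta>0$. By compactness there is $C'$ such that $|du|_g^2\ge u^3$ wherever $u\ge C'$. Hence $u\le C'+|du|_g^2/u^2$ throughout $\{S\ne0\}$.

Where $u_s\le2u$, it follows that $u_s\le2C'+8W_s$. Elsewhere $u_s\le2Ns^{-1}D_b(\mu)\le Cs^{-1}|\mu-b|^2$. This proves (3.2). ∎

For $R\ge2$ define the invariant Lipschitz cutoff
$$\chi_{s,R}=\min\{1,(2-\log u_s/\log R)_+\}.$$
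It equals $1$ on $\{u_s\le R\}$ and satisfies $|d\chi_{s,R}|_{g_s}^2\le W_s/\log^2R$. Proposition 3.2 gives, uniformly in $s$ and $R$,
$$\|(1-\chi_{s,R})\sigma\|^2\le\frac CR\,q_s(\sigma),\qquad q_s(\chi_{s,R}\sigma)\le\Big(1+\frac C{\log R}\Big)^2q_s(\sigma). \tag{3.3}$$
Moreover,
$$\operatorname{supp}\chi_{s,R}\subset\{u\le R^2\}\cap\{|\mu-b|\le CR\sqrt s\}. \tag{3.4}$$
As $s\to0$, the sets on the right decrease to a compact subset of $Z$, by Lemma 3.1.

## 4. Proof of Theorem A

### 4.1 Rescaling around $Z$

The set $Z$ consists of the regular points of $\mu:Y\to\operatorname{aff}F$ lying over $b$. So it is a submanifold of $X$. Its normal bundle is
$$\pi:E=E'\oplus\mathcal N|_Z\to Z,\qquad E'_y=\{\operatorname{grad}\mu^\eta(y):\eta\in\mathfrak t\}.$$
The differential $d\mu$ vanishes on $\mathcal N_y$ and maps $E'_y$ isomorphically onto $\mathfrak t_F^\perp$. For $v\in E_y'$ and $w\in\mathcal N_y$ put
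$$\Xi(y,v,w)=d\mu(v)+\tfrac12\operatorname{Hess}\mu[w],\qquad p=(\pi,\Xi):E\to Z\times C_b .$$
Then $\Xi|_{\mathfrak t_F}=\frac12\sum|w_j|^2\alpha_j$. Pairing with $\eta_0$ bounds $|w|^2$ by a multiple of $|\Xi|$. Hence $|\Xi|\ge c(|v|+|w|^2)$, locally uniformly in $y$, and $p$ is proper.

Let $dm=d\mathrm{vol}_Z\,dv\,dw$. Let $dy$ be $d\mathrm{vol}_Z$ divided by the Jacobian of $d\mu|_{E'}$. This Jacobian is proportional to the volume of a generic orbit, so $dy$ induces the Riemannian measure of $X_b^\circ$. Here and below we absorb locally constant normalizing factors. Substituting $a_j=|w_j|^2/2$ gives
$$p_*dm=dy\ \rho_b(\xi)\,d\xi . \tag{4.1}$$

**Lemma 4.1.** *The set $E^*$ of regular points of $p$ has full measure. The map $p:E^*\to Z\times\operatorname{int}C_b$ is onto and has connected fibres.*

*Proof.* A point is regular exactly when $\{\alpha_j:w_j\ne0\}$ spans $\mathfrak t_F^*$. This holds if all $w_j\neq0$. The image of $E^*$ is open, so it lies in $Z\times\operatorname{int}C_b$.

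In a fibre of $p$, the vector $v$ is determined by $w$. For $\xi\in\operatorname{int}C_b$, the polytope $\{a\ge0:\sum a_j\alpha_j=\xi|_{\mathfrak t_F}\}$ contains a point $a^*$ with all entries positive. Starting from any regular point of the fibre, move $a$ along the segment to $a^*$ and then rotate the phases of the $w_j$. This path stays in $E^*$. ∎

Taylor's formula gives
$$\mu(\exp_y(v+w))-b=\Xi+O(|v|^2+|v||w|+|w|^3).$$
The error is $o(|\Xi|)$. Choose an invariant tubular neighbourhood $\varpi:U\to Z$, of variable radius, on which it is at most $|\Xi|/2$.

Identify $L^k|_U$ with $\varpi^*(L^k|_Z)$ by radial parallel transport. The one-form $\nabla-\varpi^*\nabla$ then vanishes at the points of $Z$. Put
$$\Phi_s(y,v,w)=\exp_y(s^{1/2}v+s^{1/4}w).$$
For small $s$ this map embeds any given compact subset of $E$ in $U$. The choice of $U$ and the properness of $p$ give:

$(\ast)$ For compact $Z'\subset Z$ and $c>0$, the sets $\{x\in U:\varpi(x)\in Z',\ |\mu(x)-b|\le c\sqrt s\}$ lie in $\Phi_s(\mathcal K)$, for a compact $\mathcal K\subset E$ independent of $s$.

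The map $\Phi_s$ is smooth in the parameter $s^{1/4}$. Hence $\Phi_s\to\pi$ and $s^{-1/2}(\mu\circ\Phi_s-b)\to\Xi$ in $C^\infty_{\rm loc}(E)$. It follows that, locally uniformly,
$$\Phi_s^*\hat g_s\to g_0:=p^*(g|_Z\oplus A_b),\qquad \Phi_s^*\nabla\to\pi^*\nabla,\qquad s^{-\kappa/2}\Phi_s^*d\mathrm{vol}_X\to dm . \tag{4.2}$$
The form $g_0$ is degenerate along the fibres of $p$.

### 4.2 The limit form

Let $\mathcal H_0$ be the space of sections of $L^k$ over $Z\times C_b$ that have weight $kb$ and are square integrable for $dy\,\rho_b\,d\xi$. Let $\mathcal D\subset\mathcal H_0$ be spanned by the products $\tau(y)\phi(\xi)$, where $\tau$ is smooth and compactly supported of weight $kb$, and $\phi\in C_c^\infty(\mathbb R^r)$. Let $q_0$ be the closure from $\mathcal D$ of
$$\int_{Z\times C_b}\Big(|\nabla^Zf|^2+A_b^{-1}[d_\xi f]+k^2A_b[\xi]\,|f|^2\Big)\,dy\,\rho_b\,d\xi . \tag{4.3}$$

The Bochner–Kodaira formula on $X_b^\circ$ gives $\|\nabla^Z\tau\|^2=2\|\bar\partial\tau\|^2+kn_b\|\tau\|^2$. Homogeneity of $\rho_b\,d\xi$ gives $\int(\xi\cdot d|\phi|^2)\rho_b=-\kappa\int|\phi|^2\rho_b$. Therefore
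$$\int\big(A_b^{-1}[d\phi]+k^2A_b[\xi]|\phi|^2\big)\rho_b=\int A_b^{-1}\big[d(e^{kA_b[\xi]/2}\phi)\big]e^{-kA_b[\xi]}\rho_b+k\kappa\int|\phi|^2\rho_b . \tag{4.4}$$
Since $n_b+\kappa=n$, multiplication by $e^{kA_b[\xi]/2}$ identifies the operator of $q_0$ with
$$2\Box_b^{\rm red}\otimes1+1\otimes\Delta_b+kn .$$
By (2.2), we must show that $q_s\to q_0$ compactly on the weight space.

**Lemma 4.2.** *Suppose $f\in\mathcal H_0$ vanishes outside a compact subset of $Z\times C_b$, lies in $H^1_{\rm loc}(Z\times\operatorname{int}C_b)$, and makes (4.3) finite. Then $f$ lies in the domain of $q_0$, and $q_0(f)$ equals (4.3).*

*Proof.* Fix $e\in\operatorname{int}C_b$ and put $f_\delta(y,\xi)=f(y,\xi+\delta e)$. By (2.6), these translations are contractions of the weighted $L^2$ space. They converge to the identity on compactly supported continuous sections, and hence strongly. They commute with derivatives, and the supports stay bounded. So $f_\delta\to f$ in the norm (4.3).

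Each $f_\delta$ is $H^1_{\rm loc}$ on a neighbourhood of $Z\times C_b$. It is therefore the restriction of a compactly supported $H^1$ section on $Z\times\mathbb R^r$. Approximate that section in $H^1$ by finite sums of smooth products supported in a fixed compact set, and project onto weight $kb$. Since $\rho_b$ is locally bounded, the approximations converge in the norm (4.3). ∎

For $f\in\mathcal D$ define
$$\iota_sf=s^{-\kappa/4}\,p_s^*f\ \text{ on }U,\qquad p_s=\big(\varpi,\ s^{-1/2}(\mu-b)\big),$$
and extend by zero. By $(\ast)$, this is a smooth section of weight $kb$ for small $s$. Also $s^{\kappa/4}\Phi_s^*\iota_sf\to p^*f$ uniformly, with supports in a fixed compact set. So $\|\iota_sf\|\to\|f\|$, by (4.1) and (4.2).

These maps define the convergence of Hilbert spaces. Recall that $\sigma_s\to f$ *strongly* if $\lim_i\limsup_s\|\iota_sf_i-\sigma_s\|=0$ for some $f_i\in\mathcal D$ tending to $f$. We prove two statements.

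**(a)** For $f\in\mathcal D$, $\limsup_{s\to0}q_s(\iota_sf)\le q_0(f)$.

**(b)** Suppose $s_j\to0$, the $\sigma_j$ have weight $kb$, and $q_{s_j}(\sigma_j)\to\lambda<\infty$. Then a subsequence converges strongly to some $f$ with $q_0(f)\le\lambda$.

Statement (b) gives asymptotic compactness and the lower bound in Mosco convergence. Since $\mathcal D$ is a form core, (a) and a diagonal argument give recovery sequences. By [KS, Theorem 2.4], these imply compact spectral convergence.

### 4.3 Proof of (a)

The support of $\iota_sf$ shrinks to a compact subset of $Z$, where $d\varpi$ is an orthogonal projection. So on this support
$$p_s^*(g|_Z\oplus A_b)=\varpi^*(g|_Z)+s^{-1}A_b[d\mu]\le(1+o(1))\,\hat g_s .$$
There we also have $|\nabla-\varpi^*\nabla|_{\hat g_s}\le|\nabla-\varpi^*\nabla|_g=o(1)$. Therefore
$$s^{\kappa/4}|\nabla\iota_sf|_{\hat g_s}\le\big((1+o(1))|\nabla f|_{g|_Z\oplus A_b}+o(1)|f|\big)\circ p_s .$$
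Insert this in (2.3), pull back by $\Phi_s$, and use (4.1) and (4.2). This gives (a).

### 4.4 Proof of (b)

Fix an integer $R\ge2$. By (3.4) and $(\ast)$, for large $j$ the sections
$$\tilde\sigma_j=s_j^{\kappa/4}\,\Phi_{s_j}^*(\chi_{s_j,R}\,\sigma_j)$$
are supported in a fixed compact set $\mathcal K\subset E$.

Fix a Riemannian metric $h$ on $E$. For each $\delta>0$, (4.2) gives $\Phi_{s_j}^*\hat g_{s_j}\le g_0+\delta h$ on $\mathcal K$ for large $j$. By (2.3) and (3.3), the $\tilde\sigma_j$ are bounded in $H^1$. By Rellich's theorem, a subsequence converges to some $\tilde\sigma$, weakly in $H^1$ and strongly in $L^2$. Lower semicontinuity gives, for every $\delta>0$,
$$\int_E\big(|\nabla\tilde\sigma|^2_{g_0+\delta h}+k^2A_b[\Xi]\,|\tilde\sigma|^2\big)\,dm\le\lambda_R:=\Big(1+\frac C{\log R}\Big)^2\lambda .$$

Let $\delta\downarrow0$. For a covector $\beta$ at a point of $E^*$, the quantity $|\beta|^2_{g_0+\delta h}$ increases to $|\beta'|^2_{g|_Z\oplus A_b}$ if $\beta=p^*\beta'$, and to $+\infty$ otherwise. By monotone convergence, $\nabla\tilde\sigma$ vanishes on $\ker dp$ almost everywhere.

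Thus, in submersion charts on $E^*$, the section $\tilde\sigma$ is the pullback of an $H^1$ section. The fibres are connected by Lemma 4.1, so these local sections agree. Hence $\tilde\sigma=p^*f_R$ with $f_R\in H^1_{\rm loc}(Z\times\operatorname{int}C_b)$.

The section $f_R$ has weight $kb$ and vanishes outside $p(\mathcal K)$. By (4.1), its energy (4.3) is at most $\lambda_R$. Lemma 4.2 gives $q_0(f_R)\le\lambda_R$. Moreover,
$$\lim_j\|\iota_{s_j}f'-\chi_{s_j,R}\,\sigma_j\|=\|f'-f_R\|\qquad(f'\in\mathcal D). \tag{4.5}$$

Pass to a diagonal subsequence that works for all $R$. By (3.3) and (4.5), $\|f_R-f_{R'}\|\le C(R^{-1/2}+R'^{-1/2})$. So $f_R\to f$ for some $f$, and $q_0(f)\le\lambda$ because $q_0$ is closed. Choose $f_R'\in\mathcal D$ within $1/R$ of $f_R$. Then
$$\limsup_j\|\iota_{s_j}f_R'-\sigma_j\|\le R^{-1}+CR^{-1/2},$$
so $\sigma_j\to f$ strongly. This proves (b).

### 4.5 The remaining weights

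The points of $k^{-1}\mathbb Z^r\setminus P$ stay a positive distance from $P$. By (2.3), $q_s\ge cs^{-1}\|\cdot\|^2$ on the sum of their weight spaces. So this component of any family of bounded energy tends to zero. Since $B_k$ is finite, Theorem A follows. ∎

## 5. Proof of Theorem B

By (2.5), the kernel of $\Box_s$ in weight $kb$ has dimension $\dim H^0(X,L^k)_{kb}$ for all $s$. The kernel of $\Delta_b$ consists of the constants. So Theorem A gives $\dim\ker\Box_b^{\rm red}\ge\dim H^0(X,L^k)_{kb}$.

We show that every $\tau\in\ker\Box_b^{\rm red}$ is the restriction of a holomorphic section on $X$ of weight $kb$. This gives equality of dimensions. The other assertions then follow from Theorem A.

We use the following results of [Sj, §§1–2], applied to $L^k$ with the action twisted by the character $kb$.

- The semistable set $X^{ss}$ is the union of the sets $\{e\ne0\}$, where $e\in H^0(X,L^{m})$ has weight $mb$ for some $m\geq1$. It contains $\mu^{-1}(b)$.
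- There is a holomorphic quotient map $\Pi:X^{ss}\to X_b:=\mu^{-1}(b)/T$, for which the sets $\{e\ne0\}$ are saturated. The structure sheaf of $X_b$ consists of the invariant holomorphic functions. In particular $X_b$ is normal.
- Holomorphic sections of $L^k$ of weight $kb$ on $X^{ss}$ extend to $X$.
- There is a holomorphic slice for the $T^{\mathbb C}$-action at each point of $\mu^{-1}(b)$.

At $y\in Z$ the slice can be taken to be $B\times\mathcal N_y$, where $B$ is an orbifold chart of $X_b^\circ$. The group $T_F$ acts trivially on $B$ and on the twisted fibre $L^k_y$. Its weights on $\mathcal N_y$ lie in an open half-space. So invariant holomorphic sections on the slice correspond bijectively, by restriction, to those on $B$. Hence $\tau$ extends uniquely to a holomorphic section $\tilde\tau$ of weight $kb$ on $\Pi^{-1}(X_b^\circ)$. This set contains $\{S\neq0\}$.

By Riemann's extension theorem, it suffices to show that $\tilde\tau$ is locally bounded on $X^{ss}$.

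On $X_b^\circ\cap\{S\neq0\}$ we have $\operatorname{div}\operatorname{grad}u=n_bN$, and the sublevel sets of $u$ are compact. So the proof of (3.1) applies there. Since $\tau$ lies in the form domain, $\nabla\tau\in L^2$, and therefore
$$\int_{X_b^\circ}\frac{|du|^2}{u^2}\,|\tau|^2<\infty . \tag{5.1}$$

Take $e$ as above. After replacing $S$ and $e$ by powers, we may assume that both are sections of $L^N$. Then $h=S/e$ and $\phi=\tilde\tau^N/e^k$ descend to $X_b\cap\{e\neq0\}$, and $\phi$ is holomorphic off $\{h=0\}$. We claim that $\phi$ extends holomorphically.

By normality we may ignore analytic sets of codimension two. So we work near a smooth point of $X_b$, with coordinates $z$ in which $h$ is a power of $z_1$. The functions $z_j\circ\Pi$ and $\log|e|$ are smooth on $X$ near the corresponding orbit. Hence their gradients for the reduced Kähler form $\omega_b$ are bounded. This gives
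$$\omega_b\ge c\,\omega_{\rm eucl},\qquad |dz_1|^2/|z_1|^2\le C(1+|du|^2),\qquad u\asymp|\log|z_1||.$$
The form $|dz_1|^2\omega_b^{n_b}$ is a constant multiple of $i\,dz_1\wedge d\bar z_1\wedge\omega_b^{n_b-1}$, so it dominates a multiple of the Euclidean volume form. Thus (5.1) implies
$$\int\frac{|\phi|^{2/N}}{|z_1|^2\log^2|z_1|}\,d\mathrm{vol}_{\rm eucl}<\infty .$$

Apply the sub-mean value inequality to the plurisubharmonic function $|\phi|^{2/N}$. Use polydiscs of radius $|z_1|/2$ in the first variable and of fixed radius in the others. This gives $|\phi|^{2/N}\le C\log^2|z_1|$, so the singularity is removable.

Hence $\tilde\tau^N=\phi e^k$ is locally bounded on $X^{ss}$. ∎

## 6. Proof of Theorem C

Now $r=n$, and constants are independent of $k$, $s$ and $b$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

### 6.1 The rescaled form

By [Gu, Ab], in suitable action–angle coordinates,
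$$G=\frac12\sum_i\frac{\nu_i\otimes\nu_i}{\ell_i}+\operatorname{Hess}\varphi,\qquad\varphi\in C^\infty(P).$$
Also $\nabla=d-i\,x\cdot d\theta$ on the open orbit. By (2.1) and (2.2), the form of $H_{s,b}$ on $L^2(P,dx)$ is
$$\int_P\big(k^{-1}G_s^{-1}[df]+k\,G_s[x-b]\,|f|^2\big)\,dx . \tag{6.1}$$
Let $b\in B_k$ and $\varepsilon\le1$. In the variable $\xi$, the forms of $H_{s,b}$ and $H_b$ are
$$Q(f)=\int\big(M^{-1}[df]+M[\xi]|f|^2\big)d\xi,\qquad Q_0(f)=\int_{\mathcal C_b}\big(|df|^2+|\xi|^2|f|^2\big)d\xi .$$
Here $M=sA_b^{-1/2}G_sA_b^{-1/2}$, and $M\ge c\mathbf 1$ on the whole rescaled polytope.

We have $x-b=(\varepsilon/k)A_b^{-1/2}\xi$. If $\ell_i(b)=0$, then $s/\ell_i=\varepsilon/(\tilde\nu_i\cdot\xi)$. Otherwise $\ell_i(b)\ge1/k$, by integrality. So there is a uniform $a>0$ such that the latter $\ell_i$ are at least $1/(2k)$ on
$$\Omega=\mathcal C_b\cap\{|\xi|<2a/\varepsilon\}.$$
Thus $\Omega$ lies in the rescaled polytope, and $s/\ell_i\le2\varepsilon^2$ on $\Omega$ for these $i$. Taylor expansion of $A_x$ now gives
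$$|M-\mathbf 1-\varepsilon M_1|\le C\varepsilon^2\langle\xi\rangle^2\quad\text{on }\Omega. \tag{6.2}$$

The unit section $e^{ikb\cdot\theta}$ extends smoothly over the relative interiors of the faces containing $b$. Invariant smooth functions are smooth functions of $x$. So over $\Omega$, smooth sections of weight $kb$ correspond to functions smooth up to $\partial\mathcal C_b$. In particular, $H^1$ functions with compact support in $\Omega$ lie in the domain of $Q$.

### 6.2 Regularity on the cone

The matrix $M_1$ is singular on the facets. The Neumann condition compensates for this.

**Lemma 6.1.** *For $f$ in the domain of $H_b$,*
$$\|\langle\xi\rangle^2f\|+\|\langle\xi\rangle\,df\|+\|M_1\,df\|\le C\|H_bf\| .$$
*In particular $|Q_1(f)|\le C\|H_bf\|^2$.*

*Proof.* By (4.4), $H_b\ge n$. For $w=\min(|\xi|,R)$,
$$Q_0(wf)=\operatorname{Re}\langle H_bf,w^2f\rangle+\|f\,dw\|^2\le\|H_bf\|\,Q_0(wf)^{1/2}+\|f\|^2 .$$
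Letting $R\to\infty$ bounds the first two terms. It follows that the Euclidean Laplacian satisfies $\|\Delta f\|\le C\|H_bf\|$.

On a bounded convex domain, a weak Neumann solution $v$ with $\Delta v\in L^2$ lies in $H^2$. It satisfies $\|v\|_{H^2}\le C(\|\Delta v\|+\|v\|)$, with $C$ independent of the domain [Gr, Theorems 3.1.2.3 and 3.2.1.3 and their proofs]. Radial cutoffs preserve the Neumann condition on a cone. Applying the estimate to radial cutoffs of $f$ gives $\|f\|_{H^2(\mathcal C_b)}\le C\|H_bf\|$.

If $\ell_i(b)=0$, the function $\tilde\nu_i\cdot df\in H^1$ has zero trace on the facet $\tilde\nu_i\cdot\xi=0$. The cone is the image of $\mathbb R_{\ge0}^d\times\mathbb R^{n-d}$ under a linear map of uniformly bounded distortion. The one-dimensional Hardy inequality in the coordinate $\tilde\nu_i\cdot\xi$ gives
$$\Big\|\frac{\tilde\nu_i\cdot df}{\tilde\nu_i\cdot\xi}\Big\|\le C\|f\|_{H^2}.$$
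This bounds $M_1df$. The last assertion follows since $|M_1[\xi]|\le C|\xi|\langle\xi\rangle^2$. ∎

### 6.3 Proof of (1) and (3)

Let $\|\phi\|=1$, and put $f=H_b^{-1}\phi$ and $f_s=H_{s,b}^{-1}\phi$. Let $\chi$ be a fixed smooth cutoff function of $\varepsilon|\xi|$, equal to $1$ for $|\xi|\le a/\varepsilon$ and compactly supported in $\Omega$. Put $\tilde f=\chi f$.

Then $\tilde f$ lies in the domain of $H_b$, with $\|H_b\tilde f\|\le C$, and $H_b\tilde f-\phi$ vanishes for $|\xi|<a/\varepsilon$. Since $\varepsilon\langle\xi\rangle\le C$ on $\Omega$, (6.2) and Lemma 6.1 give
$$\|(M-\mathbf 1)\,d\tilde f\|\le C\varepsilon,\qquad |(M-\mathbf 1)[\xi]|\le C\varepsilon|\xi|\langle\xi\rangle^2\ \text{ on }\Omega. \tag{6.3}$$

Let $h$ correspond to a smooth section of weight $kb$. Then
$$Q(\tilde f-f_s,h)=-\big\langle(M-\mathbf 1)d\tilde f,M^{-1}dh\big\rangle+\big\langle(M-\mathbf 1)[\xi]\,\tilde f,h\big\rangle+\big\langle H_b\tilde f-\phi,h\big\rangle .$$
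Since $M\ge c\mathbf 1$, we have $\|M^{-1}dh\|+\||\xi|h\|\le CQ(h)^{1/2}$. So each of the three terms is at most $C\varepsilon Q(h)^{1/2}$. For the first two use (6.3) and Lemma 6.1. For the third use that $1\le\varepsilon|\xi|/a$ on the support of $H_b\tilde f-\phi$. Such $h$ are dense in the form domain, so
$$Q(\tilde f-f_s)\le C\varepsilon^2 . \tag{6.4}$$

Next use the identity $M^{-1}=\mathbf 1-(M-\mathbf 1)+(M-\mathbf 1)M^{-1}(M-\mathbf 1)$. With (6.2), (6.3) and Lemma 6.1, it gives
$$Q(\tilde f)=Q_0(\tilde f)+\varepsilon Q_1(\tilde f)+O(\varepsilon^2).$$

The functions $f$ and $\tilde f$ differ only on $\{|\xi|\ge a/\varepsilon\}$. By Lemma 6.1, the $L^2$ norms of $df$ and $|\xi|f$ on that set are $O(\varepsilon)$, and that of $f$ is $O(\varepsilon^2)$. The same holds for $\tilde f$. Hence
$$Q_0(\tilde f)=Q_0(f)+O(\varepsilon^2),\qquad Q_1(\tilde f)=Q_1(f)+O(\varepsilon),\qquad\langle\phi,\tilde f\rangle=Q_0(f)+O(\varepsilon^2).$$
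Combining these with (6.4),
$$\langle H_{s,b}^{-1}\phi,\phi\rangle=2\operatorname{Re}\langle\phi,\tilde f\rangle-Q(\tilde f)+Q(\tilde f-f_s)=Q_0(f)-\varepsilon Q_1(f)+O(\varepsilon^2).$$
Since $Q_0(f)=\langle H_b^{-1}\phi,\phi\rangle$, this proves (1).

Equivalently, $H_{s,b}^{-1}=H_b^{-1}+\varepsilon R_1+O(\varepsilon^2)$ in operator norm, with $R_1$ self-adjoint and uniformly bounded. On the $\Lambda$-eigenspace, the form of $R_1$ is $-\Lambda^{-2}Q_1$. By first-order perturbation theory for bounded self-adjoint operators, the eigenvalues of $H_{s,b}^{-1}$ near $\Lambda^{-1}$ are $\Lambda^{-1}-\varepsilon\Lambda^{-2}\beta_j+O(\varepsilon^2)$. Inverting proves (3).

### 6.4 Proof of (4)

If $b$ is interior, then $\mathcal C_b=\mathbb R^n$. Each eigenspace of $H_b$ has a fixed parity, and $M_1$ is odd. So $Q_1$ vanishes on each eigenspace.

Let $b\in\partial P$, and let $\mathsf L_j^{(c)}$ denote the Laguerre polynomials. The radial functions
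$$f_j=\mathsf p_j(y)e^{-y/2},\qquad y=|\xi|^2,\quad\mathsf p_j=\mathsf L_j^{(n/2-1)},$$
satisfy the Neumann condition and $H_bf_j=(n+4j)f_j$. Integrating over the unit vectors $\vartheta\in\mathcal C_b$, put
$$a_+=\frac1k\int\Theta_b(\vartheta,\vartheta,\vartheta)\,d\vartheta,\qquad a_-=\frac12\int\sum_{\ell_i(b)=0}\tilde\nu_i\cdot\vartheta\ d\vartheta>0 .$$
We have
$$|\xi|^2f_j^2-|df_j|^2=4y\,\mathsf p_j'(\mathsf p_j-\mathsf p_j')e^{-y},\qquad \mathsf p_j'=-\mathsf L_{j-1}^{(n/2)},\qquad\mathsf p_j-\mathsf p_j'=\mathsf L_j^{(n/2)}.$$
Polar coordinates then give
$$Q_1(f_j)=-2a_+m_j(\tfrac12)-2a_-m_j(-\tfrac12),\qquad m_j(\gamma)=\int_0^\infty y^{n/2+\gamma}\,\mathsf L_{j-1}^{(n/2)}\mathsf L_j^{(n/2)}e^{-y}\,dy .$$
Using $\mathsf L_1^{(c)}=c+1-y$ and $2\mathsf L_2^{(c)}=y^2-2(c+2)y+(c+1)(c+2)$, we find
$$m_1(\gamma)=-\gamma\,\Gamma\big(\tfrac n2+1+\gamma\big),\qquad m_2(\gamma)=\Big(\frac n2+1+\frac{\gamma(\gamma+1)}2\Big)m_1(\gamma).$$
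The coefficient $a_+$ cancels in the combination
$$Q_1(f_2)-\Big(\frac n2+\frac{11}8\Big)Q_1(f_1)=\frac{a_-}2\,\Gamma\Big(\frac{n+1}2\Big)>0 . \tag{6.5}$$
So $Q_1(f_1)$ and $Q_1(f_2)$ cannot both vanish. This proves (4).

### 6.5 Proof of (2)

*Upper bound.* All the resolvents lie between $0$ and $1/n$, so we may assume $\varepsilon\le1$. For $b\in B_k$ the bound follows from (1) and Lemma 6.1. If $b\notin P$, then some $\ell_i(b)\le-1/k$, so $|x-b|\ge c/k$ on $P$. By (6.1), $H_{s,b}\ge c\varepsilon^{-2}$.

*Lower bound for small $\varepsilon$.* Fix a vertex $b$, which lies in $B_k$ for every $k$. The right side of (6.5) is independent of $k$. Apply (1) with $\phi=f_1$ and $\phi=f_2$. This gives $\operatorname{Err}\ge c\varepsilon-C\varepsilon^2$, which suffices for $\varepsilon$ below a uniform constant $\varepsilon_0>0$.

*Lower bound for $\varepsilon\ge\varepsilon_0$.* Choose integral affine coordinates in which $0$ is a vertex and $P=\{x_i\ge0\}$ near it. There $G\asymp\operatorname{diag}(1/x_i)$. Take
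$$b=(-1/k,0,\dots,0)\notin P,\qquad f(x)=\sqrt{x_1}\,\zeta(kx),$$
where $\zeta$ is a fixed bump function with small support and $\zeta(0)=1$. The section $fe^{-i\theta_1}$ is smooth. Substituting $x'=kx$ shows that (6.1) is at most $C(1+\varepsilon^{-2})\|f\|^2$. Hence
$$\operatorname{Err}(k,s)\ge\|H_{s,b}^{-1}\|\ge C^{-1}(1+\varepsilon_0^{-2})^{-1}.$$
This completes the proof of Theorem C. ∎

**Example.** Take $X=\mathbb{CP}^1$ and $\psi=x^2/2$, and let $b$ be an endpoint of $P$. Then $Q_1(f_1)=-\frac12$ and $\|f_1\|^2=\sqrt\pi/4$. So the first positive eigenvalue of $\Box_s$ in weight $kb$ is
$$k\big(2-\sqrt{ks/\pi}+O(ks)\big).$$
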